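# How much symmetry does fixed-point logic need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Dawar proved that fixed-point logic with counting (FPC) defines exactly the properties decided by uniform majority circuits that are symmetric under all $n!$ permutations of the universe. We replace full symmetry by a lower bound on the *number* of symmetries, allowing the group to be arbitrary and unknown. For domain-independent properties, $(n!)^\varepsilon$ symmetries suffice for any fixed $\varepsilon>0$. By relativisation, this characterises all of FPC. The same holds without counting, where the bound is optimal.

We also find the point at which symmetry stops being a restriction. Uniform circuits with $f(n)$ symmetries decide all polynomial-time properties if and only if $\log f(n)=O(\sqrt{n\log n})$. This follows from a tight trade-off between size and symmetry. Finally, for every permutation group, the cost of imposing its symmetry is determined by its largest Sylow subgroup, up to logarithmic factors in the exponent.

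## 1. Introduction

### 1.1 Setting

A *property* is an isomorphism-closed class of finite structures over a fixed finite relational vocabulary. A *circuit on $[n]$* has one output gate. Its input gates carry distinct labels, each a constant or an atom $R(\bar u)$ with $\bar u$ in $[n]$. *Boolean* circuits use AND, OR and NOT gates, and *majority* circuits may also use majority gates. Fan-in is unbounded, and the size $|C|$ is the number of gates. A family is *P-uniform* if $C_n$ is computable in time $n^{O(1)}$.

A permutation $\sigma\in\mathrm{Sym}_n$ is a *symmetry* of $C$ if the map $R(\bar u)\mapsto R(\sigma\bar u)$ extends to an automorphism of $C$ fixing the output. The symmetries form a group $\Gamma(C)$. The circuit is *$G$-symmetric* if $G\le\Gamma(C)$, and *symmetric* if $\Gamma(C)=\mathrm{Sym}_n$. A family *has $f(n)$ symmetries* if $|\Gamma(C_n)|\ge f(n)$ for all large $n$.

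Logarithms are to base 2. We write $|G|_p$ for the order of a Sylow $p$-subgroup of $G$, and put $\mathrm{syl}(G)=\max_p|G|_p$.

### 1.2 Previous results

**Theorem AD** (Anderson and Dawar [1]). *In each row, a property is definable in the logic if and only if it is decided by a symmetric family of the given kind.*

| Circuits | Logic |
|---|---|
| P-uniform Boolean | $\mathrm{FP}{+}{\le}$ (fixed-point logic with a disjoint ordered number sort) |
| P-uniform majority | FPC |
| polynomial-size majority | FPC with advice on the number sort |

Anderson and Dawar propose studying symmetry under subgroups of $\mathrm{Sym}_n$, which interpolates between their model and unrestricted circuits.

Later extensions of the theorem keep the full symmetric group. Dawar and Wilsenach [2] extended it to arbitrary symmetric gates and proved an analogue for rank logic. Atserias, Dawar and Ochremiak [3] proved an analogue for linear programs. The underlying support theorem was extended to size $2^{o(n)}$ in [4], and to $\mathrm{Alt}_n$ and $\mathrm{Alt}_n\times\mathrm{Alt}_n$ in [5]. The latter paper raises the question of trade-offs between symmetry and other resources.

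Boolean lower bounds for certain much smaller groups are known in restricted models: formulas [6, 7], XOR-circuits [8] and modular circuits [9]. To my knowledge, no earlier characterisation or lower bound of this kind assumes only that the symmetry group has large order.

### 1.3 New results

A property is *domain-independent* if adding an isolated point (one occurring in no tuple) never changes membership. Colourability is an example. Every property $Q$ has a domain-independent version $Q^{\rm rel}$, with one extra unary predicate $D$: "$D$ is nonempty and the substructure induced on $D$ is in $Q$".

**Theorem 1.** *Fix $0<\varepsilon\le1$. Parts (a) and (b) hold for each row of Theorem AD.*

*(a) A property is definable in the logic if and only if it is decided by a family of the given kind with $n!/n^{O(1)}$ symmetries.*

*(b) A domain-independent property is definable in the logic if and only if it is decided by a family of the given kind with $(n!)^\varepsilon$ symmetries.*

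*(c) An arbitrary property $Q$ is FPC-definable if and only if $Q^{\rm rel}$ is decided by P-uniform majority circuits with $(n!)^\varepsilon$ symmetries.*

Part (a) is an easy observation; the substance is (b). The machine producing the circuits need not supply any of their symmetries.

The next two theorems cover all smaller groups. They use an explicit polynomial-time property LIN, defined in Section 4, which expresses solvability of linear equations modulo a prime. Its vocabulary has arity three. The lower bounds allow any depth and gates computing arbitrary symmetric Boolean functions. The upper bounds add only AND, OR and NOT gates, and their constants depend on the vocabulary.

**Theorem 2.** *Let $G\le\mathrm{Sym}_n$ be any permutation group, $n\ge2$.*

*(a) Every $G$-symmetric circuit for LIN has size at least $\mathrm{syl}(G)^{\Omega(1/\log n)}$.*

*(b) Every property with a circuit of size $S$ on $[n]$ has a $G$-symmetric circuit of size at most $S\cdot(2\,\mathrm{syl}(G))^{O(\log n)}$.*

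Thus a sequence of groups can be imposed on all polynomial-time properties at quasi-polynomial cost exactly when its Sylow subgroups have quasi-polynomial order.

**Theorem 3.** *Let $n$ be sufficiently large.*

*(a) If $C$ decides LIN on $[n]$ and has size $2^L$ with $L\le n$, then*
$$\log|\Gamma(C)|=O\big(\sqrt{nL}+L\log(2n/L)\log n\big).$$
*For $L\le n/\log^3n$ this is $O(\sqrt{nL})$.*

*(b) Let $\log n\le L\le n/\log^3 n$. Every circuit $D$ deciding a property on $[n]$ can be converted, in time polynomial in $|D|+2^L$, into an equivalent circuit of size $|D|+2^{O(L)}$ with $2^{\Omega(\sqrt{nL})}$ symmetries.*

*(c) P-uniform circuits with $f(n)$ symmetries decide all polynomial-time properties if and only if $\log f(n)=O(\sqrt{n\log n})$.*

*(d) For $\sqrt{n\log n}\le g\le n/\log^2n$, the least size of a circuit for LIN with at least $2^g$ symmetries is $2^{\Theta(g^2/n)}$.*

Finally, the following limits apply to Theorem 1.

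**Theorem 4.**

*(a) Let $k(n)\le\sqrt{\log n}$ be integer-valued, nondecreasing, unbounded and computable in time $n^{O(1)}$. Some domain-independent property outside $\mathrm{FP}{+}{\le}$ has P-uniform Boolean circuits with $(n!)^{1/k(n)}$ symmetries.*

*(b) Some property outside FPC has P-uniform majority circuits with $(n!)^{1-o(1)}$ symmetries.*

*(c) For every constant $c$, some domain-independent property outside FPC has P-uniform majority circuits with $c^n$ symmetries.*

So Theorem 1(b) is optimal for Boolean circuits, and domain independence cannot be dropped from it. For majority circuits, whether the logical characterisation holds between $2^{\omega(n)}$ and $(n!)^{o(1)}$ symmetries remains open.

## 2. Tools

Besides Theorem AD, we use Chebyshev's estimate $\pi(x)=\Theta(x/\log x)$, which gives
$$\sum_{p\le x}\frac1{\log p}=O\Big(\frac{x}{\log^2x}\Big).\tag{1}$$
We also use the following facts about finite groups. For standard permutation group theory, see [10].

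* **Praeger–Saxl [11].** A primitive group of degree $b$ that does not contain $\mathrm{Alt}_b$ has order less than $4^b$.
* **Scott's lemma [12].** A subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups, taken over the classes of a partition of the factors.
* **Feit–Thompson [13].** Groups of odd order are solvable.
* **Pálfy–Wolf** (see [14, Theorem 3.5]). A solvable completely reducible linear group on a finite vector space $V$ has order at most $|V|^{9/4}$.

The last result has two standard consequences.

**(PW1)** A solvable primitive group of degree $b$ has order at most $b^4$, since it is of affine type.

**(PW2)** If $H$ is solvable and $N_p$ is its largest normal subgroup of order prime to $p$, then $[H:N_p]\le|H|_p^4$.

For (PW2), note that the Fitting subgroup $F$ of $\bar H=H/N_p$ is a $p$-group. By Gaschütz's theorem [14, Theorem 1.12], $\bar H/F$ acts faithfully and completely reducibly on $F/\Phi(\bar H)$. Hence $|\bar H|\le|F|^{13/4}$.

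## 3. Proof of Theorem 1

We find, in polynomial time, a polynomially large set of points on which the circuit is fully symmetric. We then restrict to that set and apply Theorem AD.

### 3.1 Large groups contain thin alternating groups

A *row system* of width $w$ and length $m$ consists of $m$ tuples of length $w$, called rows, whose $mw$ entries are distinct points of $[n]$. A permutation of the rows acts on $[n]$ coordinatewise, fixing all other points. We say that $G$ *contains* the system if it contains all even permutations of the rows.

The next lemma is in the spirit of Kempe, Pyber and Shalev [15], who show that a group of order $(n!)^\varepsilon$ has a nonidentity element of bounded support.

**Lemma 5.** *Let $d=\lceil16/\varepsilon\rceil$. For large $n$, every $G\le\mathrm{Sym}_n$ with $|G|\ge(n!)^\varepsilon$ contains a row system of width at most $d$ and length at least $n^{1/d}$.*

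*Proof.* Put $t=n^{1/d}$ and assume $t\ge7$. Since $n!\ge n^{n/2}$, we have $|G|\ge t^{8n}$.

Consider pairs $(H,X)$ where $H\le G$, the set $X\subseteq[n]$ is $H$-invariant, and every point of $[n]$ has the same $H$-stabiliser as some point of $X$. Choose a pair maximising $|H|\,t^{-2|X|}$. Comparison with $(G,[n])$ gives $|H|\ge t^{6n}$.

Let $O\subseteq X$ be a nontrivial orbit. Let $B\subseteq O$ be minimal among blocks with at least two points, allowing $B=O$, and put $b=|B|$. The setwise stabiliser of $B$ induces a primitive group $P$ on $B$. We claim that $|P|\ge t^b$.

Suppose not. Identify $O$ with $B\times[q]$ so that $H$ acts as a subgroup of $P\wr\mathrm{Sym}_q$. Let $H'$ consist of the elements whose action on $O$ lies in the top group $\mathrm{Sym}_q$. Then
$$[H:H']\le|P|^q<t^{|O|}.$$
For each $i$, all points of $B\times\{i\}$ have the same $H'$-stabiliser. So we may replace $O$ in $X$ by $\{\beta\}\times[q]$ for one $\beta\in B$. This removes at least $|O|/2$ points and gives a strictly better pair, a contradiction.

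Thus $b>t$, and $P\ge\mathrm{Alt}(B)$ by Praeger–Saxl. Every $H$-orbit on $[n]$ is isomorphic to one in $X$. Hence every nontrivial orbit has a block system of this kind, and we fix one in each. There are at most $n/t$ blocks altogether.

Let $N\trianglelefteq H$ consist of the elements that preserve each block and are even on each block. Its index is at most $(2n)^{n/t}$, so $|N|>t^n$ for large $n$. By normality, $N$ induces on each block $B$ either the trivial group or $\mathrm{Alt}(B)$.

By Scott's lemma, $N$ is a direct product of groups $N_j\cong\mathrm{Alt}_{m_j}$ with disjoint supports. Each $N_j$ acts diagonally on some number $w_j$ of blocks of size $m_j>t$. As $m_j\ge7$, every automorphism of $\mathrm{Alt}_{m_j}$ is induced by $\mathrm{Sym}_{m_j}$. Thus $N_j$ is the group of even permutations of a row system of width $w_j$ and length $m_j$.

If every $w_j$ exceeded $d$, then $\sum_j m_j\le n/d$, and so $|N|\le n^{n/d}=t^n$. This is a contradiction. ∎

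### 3.2 Testing symmetries

Assign a *term* to each gate. An input gate gets its label. An internal gate gets its operation together with the multiset of its children's terms. Let $\theta(C)$ be the term of the output.

We store terms as directed acyclic multigraphs, merging equal subterms from the inputs upwards. This is a version of the rigidification in [1], and it tests equality of terms in polynomial time.

Permutations act on terms by relabelling atoms. The stabiliser $\Gamma^*(C)$ of $\theta(C)$ contains $\Gamma(C)$, and membership in it is decidable in polynomial time. Conversely, a term fixed by all permutations yields a symmetric circuit of polynomially related size: take its multigraph of distinct subterms and subdivide each wire by a unary AND gate.

### 3.3 The proof

In (a) and (b), the direction from logic to circuits is Theorem AD. For the converse, it suffices to construct a symmetric family of the same kind as the given family $(C_n)$.

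**(a)** The $\mathrm{Sym}_n$-orbit of $\theta(C_n)$ has polynomial size, and we compute it by closing under transpositions. All its members decide the same property. Their disjunction is a term fixed by $\mathrm{Sym}_n$.

**(b)** We construct a symmetric circuit for structures of size $k$. Put $n=\max\{n_0,(dk+2)^d\}$, where the constant $n_0$ is large enough for Lemma 5 to apply to $G=\Gamma^*(C_n)$.

For every $w\le d$ and every pair of disjoint injective $w$-tuples $a,b$, do the following. List the injective $w$-tuples $c$, disjoint from $a$ and $b$, for which the row cycle $(a\;b\;c)$ belongs to $G$. Then greedily choose a maximal pairwise disjoint family from this list. Since $d$ is constant, all this takes polynomial time.

For some choice, $a$ and $b$ are rows of the system given by Lemma 5. The other rows, at least $dk$ of them, are then on the list. By maximality each meets a chosen tuple, and each chosen tuple meets at most $d$ of them. So the search finds $a,b$ together with $k$ disjoint tuples $c_1,\dots,c_k$.

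The cycles $(a\;b\;c_i)$ generate the alternating group on these $k+2$ rows. Let $U$ be the set of first entries of $c_1,\dots,c_k$. Every permutation of $U$ is induced by an element of $G$: permute the $c_i$ accordingly, and swap $a$ and $b$ if parity requires it.

In $\theta(C_n)$, substitute 0 for every atom that mentions a point outside $U$. This substitution commutes with all permutations preserving $U$, so the resulting term is fixed by $\mathrm{Sym}(U)$. On a structure $A$ with universe $U$, it decides the property for $A$ with $n-k$ isolated points added. By domain independence, this is the answer for $A$. The construction is polynomial in $k$ and $|C_n|$, and preserves the kind of the family.

**(c)** FPC is closed under relativisation, and $Q$ is recovered from $Q^{\rm rel}$ by substituting "true" for $D$. So $Q$ is FPC-definable exactly when $Q^{\rm rel}$ is. Now apply (b). ∎

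## 4. A lower bound from cyclic shifts

The support method of [1] does not apply to small groups. For example, a subgroup of index two in $(\mathbb Z/2)^r$ can depend on all $r$ coordinates. Instead, we collect the linear forms that describe the gate stabilisers, and then choose a hard instance that avoids them.

The use of linear equations goes back to Cai, Fürer and Immerman [16] and to Atserias, Bulatov and Dawar [17]. The focus on combinations of intermediate size is borrowed from width lower bounds in proof complexity [18].

### 4.1 The property LIN

For a prime $p$, a *$p$-frame of rank $r$* is a family of pairwise disjoint nonempty sets of points $B_{i,a}$, for $i\in[r]$ and $a\in\mathbb F_p$. Put $B_i=\bigcup_aB_{i,a}$.

A *system* on the frame assigns to each $(i,j,k)\in[r]^3$ a possibly empty affine subspace $L_{ijk}\subseteq\mathbb F_p^3$. We encode it by the relations
$$S=\bigcup_{i,a}B_{i,a}\times B_{i,a+1},\qquad {\prec}=\bigcup_{i<j}B_i\times B_j,$$
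$$T=\bigcup_{i,j,k}\ \bigcup_{(a,b,c)\in L_{ijk}}B_{i,a}\times B_{j,b}\times B_{k,c}.$$
Points outside the frame are isolated. The system is *solvable* if some $x\in\mathbb F_p^r$ satisfies $(x_i,x_j,x_k)\in L_{ijk}$ for all $i,j,k$. LIN is the class of structures that encode a solvable system, for some prime $p$ and some $r\ge0$.

The relations $S$ and $\prec$ determine the frame up to a cyclic shift within each $B_i$. Such shifts do not affect solvability. Thus LIN is decidable in polynomial time, by checking the format and applying Gaussian elimination.

The structure with empty relations is in LIN, but adding any one loop $S(u,u)$ takes it out. Hence every circuit for LIN on $[n]$ has at least $n$ gates.

A permutation *shifts the frame by $v\in\mathbb F_p^r$* if it maps each $B_{i,a}$ onto $B_{i,a+v_i}$. A group *shifts the frame* if it contains such a permutation for every $v$.

### 4.2 Sparse matrices avoiding a given set

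Write $|y|$ for the number of nonzero entries of a vector $y$.

**Lemma 6.** *There are absolute constants $\gamma>0$ and $r_0\ge1$ with the following property. Let $p$ be prime, $r\ge r_0$, and $Z\subseteq\mathbb F_p^r$ with $|Z|\le p^{\gamma r}$. Then there are an integer $1\le t<r$ and a $2r\times r$ matrix $M$ over $\mathbb F_p$, with at most three nonzero entries per row, such that*
$$t<|y|\le2t\quad\Longrightarrow\quad yM\notin Z.$$

*Proof.* Form each row as a sum of three random terms $c\,\mathbf e_i$. All positions $i\in[r]$ and coefficients $c\in\mathbb F_p\setminus\{0\}$ are uniform and independent.

Let $t=\lfloor\delta r\rfloor$, with $\delta\le1/12$ chosen below. Consider an integer $w$ with $t<w\le2t$, so that $\delta r<w\le2\delta r$. A fixed set of $w$ rows involves $3w$ draws of positions. Put $\rho_w=(24w/r)^{3w/2}$. We use three estimates.

**(i)** *For fixed $z$ and fixed $y$ with $|y|=w$, we have $\Pr[yM=z]\le\rho_w$.*

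We may assume $|z|\le3w$. Call a draw *old* if its position is in the support of $z$ or repeats an earlier one among these $3w$ draws. If $yM=z$, every position drawn outside the support of $z$ is drawn at least twice. So at least half of the draws are old. Given the earlier draws, a draw is old with probability at most $6w/r\le1$. The probability is therefore at most $2^{3w}(6w/r)^{3w/2}=\rho_w$.

**(ii)** *A fixed set of $w$ rows draws fewer than $3w/2$ distinct positions with probability at most $\rho_w$.*

In this event at least half of the draws are repeats, and the same calculation applies.

**(iii)** *Fix the positions. If the rows in the support of $y$ draw at least $3w/2$ distinct positions, then $\Pr[yM=z]\le(p-1)^{-3w/2}$.*

Select one draw at each of these positions and condition on all other coefficients. At most one value of each selected coefficient is compatible with $yM=z$.

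Also, since $\binom{2r}{w}\le(2er/w)^w$,
$$\binom{2r}{w}\rho_w\le\beta(\delta)^w,\qquad\text{where }\beta(\delta)=640\sqrt{2\delta}.$$
Choose constants in this order:

* $\delta_1$ with $\beta(\delta_1)\le1/2$;
* $p_0$ such that $(2e/\delta_1)(p-1)^{-1/2}\le p^{-1/4}$ for all $p\ge p_0$;
* $\delta_2\le\delta_1$ with $\beta(\delta_2)\le p_0^{-2}$, and $\gamma=\delta_2/8$.

If $p<p_0$, take $\delta=\delta_2$. By (i), the conclusion fails at weight $w$ with probability at most $|Z|(p\beta(\delta_2))^w\le|Z|p^{-w}$.

If $p\ge p_0$, take $\delta=\delta_1$. By (ii) and (iii), it fails at weight $w$ with probability at most
$$2^{-w}+|Z|\binom{2r}{w}(p-1)^{-w/2}\le2^{-w}+|Z|p^{-w/4}.$$

In both cases $w>8\gamma r$. Summing over $w$ bounds the failure probability by $2r\,2^{-\gamma r}$. For $r$ above an absolute constant, this is less than 1 and $t\ge1$. ∎

### 4.3 The circuit lower bound

**Proposition 7.** *Suppose that $\Gamma(C)$ shifts a $p$-frame of rank $r\ge r_0$, and that $C$ decides solvability of all systems on this frame. Then $|C|>p^{\gamma r}$.*

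*Proof.* Suppose $|C|\le p^{\gamma r}$. Let $\widehat G$ be the group of pairs $(\sigma,\pi)$ where $\sigma$ shifts the frame by some vector and $\pi$ is an automorphism of $C$ extending $\sigma$. Taking the shift vector is a surjective homomorphism $\widehat G\to\mathbb F_p^r$.

For a gate $g$, let $V_g$ be the image of its stabiliser $\widehat G_g$, and put $W_g=V_g^\perp$. Since $\mathbb F_p^r$ is abelian, $W_g$ depends only on the orbit of $g$. Moreover,
$$|W_g|=[\mathbb F_p^r:V_g]\le[\widehat G:\widehat G_g],$$
which is the size of that orbit. Hence $Z=\bigcup_gW_g$ has at most $|C|$ elements.

Take $M$ and $t$ from Lemma 6, and define
$$Y_g=\{y\in\mathbb F_p^{2r}:\ |y|\le t,\ yM\in W_g\}.$$
This is a linear subspace. Indeed, the sum of two members has weight at most $2t$ and is mapped into $W_g\subseteq Z$, so its weight is at most $t$. A subspace of dimension $m$ contains a vector of weight at least $m$, so $\dim Y_g\le t$.

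Assign to each row of $M$ a triple $(i,j,k)$ containing its support. For $b\in\mathbb F_p^{2r}$, let $I_b$ encode the equations $Mx=b$, with $L_{ijk}$ cut out by the equations assigned to $(i,j,k)$. A shift by $v$ maps $I_b$ to $I_{b+Mv}$. Write $f_g(b)$ for the value of gate $g$ on $I_b$. If $(\sigma,\pi)\in\widehat G$ has shift vector $v$, then
$$f_{\pi g}(b+Mv)=f_g(b).\tag{2}$$

**Claim.** *The function $f_g$ is invariant under translation by $Y_g^\perp$.*

We use induction over the circuit. The only input gates for which $f_g$ can be nonconstant are atoms of $T$ on some $B_i\times B_j\times B_k$. Such a gate depends only on the entries $b_e$ for rows $e$ assigned to $(i,j,k)$. Its stabiliser fixes its three points, so every vector in $V_g$ vanishes at $i,j,k$. Each such row therefore lies in $W_g$, and the $e$-th unit vector lies in $Y_g$. Translation by $Y_g^\perp$ thus leaves these entries $b_e$ unchanged.

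Now let $g$ be internal. Let $O$ be an orbit of $\widehat G_g$ on the children of $g$, and put $N_O(b)=\sum_{h\in O}f_h(b)$, a sum of integers. All $h\in O$ have the same space $Y_h$. By induction, $N_O$ is invariant under $Y_h^\perp$. By (2), it is invariant under $MV_g$. It is therefore invariant under
$$Y_h^\perp+MV_g=\{y\in Y_h:\ yM\in W_g\}^\perp\ \supseteq\ Y_g^\perp.$$
Summing over $O$, the number of true children of $g$ is invariant under $Y_g^\perp$. This number determines the value of $g$, which proves the claim.

For the output gate $o$, we have $\dim Y_o^\perp\ge2r-t>r$. Choose $b\in Y_o^\perp$ outside the column space of $M$. The claim gives $f_o(b)=f_o(0)$. But $I_0$ is solvable and $I_b$ is not, a contradiction. ∎

### 4.4 From frames to Sylow subgroups

**Lemma 8.** *There is an absolute constant $c\ge1$ with the following property. Let $C$ decide LIN on $[n]$, where $n\ge2$. Put $\lambda=\min\{n,c\log|C|\}$ and $R=n/\lambda$. Then, for every prime $p$,*
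$$\log|\Gamma(C)|_p\le\lambda\Big(2+\frac{\log R}{\log p}\Big).$$

*Proof.* Take $c=\max\{r_0,1/\gamma\}$. Every $p$-frame of rank $r\ge1$ shifted by $\Gamma(C)$ satisfies
$$r\log p\le\lambda.\tag{3}$$
Indeed, $r\log p\le rp\le n$. The bound $c\log|C|$ follows from Proposition 7 if $r\ge r_0$, and from $p\le n\le|C|$ otherwise.

Let $P$ be a Sylow $p$-subgroup of $\Gamma(C)$. It lies in a Sylow $p$-subgroup of $\mathrm{Sym}_n$, which is a direct product of iterated wreath products of $\mathbb Z/p$. So $P$ acts on a forest of complete $p$-ary trees with leaf set $[n]$. It preserves each tree and the cyclic orders on the children of the nodes.

Give the leaves height 0, and let $P_j$ be the subgroup fixing every node of height at least $j$. Then $P_0=1$, and $P_j=P$ for large $j$. For $j\ge1$, the group $P_j$ rotates the children of each of the $n_j\le n/p^j$ nodes of height $j$. This embeds $P_j/P_{j-1}$ in $\mathbb F_p^{n_j}$ as a subspace, say of dimension $d_j$.

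Choose $d_j$ coordinates onto which this subspace projects surjectively. The leaf sets below the children of those nodes form a $p$-frame of rank $d_j$ shifted by $P_j$. By (3),
$$\log|P|=\sum_{j\ge1}d_j\log p\le\sum_{j\ge1}\min\Big\{\lambda,\frac{n\log p}{p^j}\Big\}.$$
At most $1+\log R/\log p$ indices satisfy $p^{j-1}\le R$, and each contributes at most $\lambda$. The remaining terms are bounded by a geometric series with sum at most $\lambda\log p/(p-1)\le\lambda$. ∎

## 5. Symmetric canonisation

For the upper bounds, we compute an isomorphic copy of the input on gates fixed by the group. Any circuit for a property can then be run on that copy without destroying the symmetry.

We use lexicographic refinement of cosets, as in Babai and Luks [19]. The additional idea is to store a coset symmetrically, through one small quotient for each prime.

**Lemma 9.** *Let $H\le\mathrm{Sym}_n$ and $\mu\ge1$. Suppose that*

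* *$H$ induces a group of order at most $\mu$ on each of its orbits, and*
* *for each prime $p$ dividing $|H|$, there is $N_p\trianglelefteq H$ of order prime to $p$ and index at most $\mu$.*

*Then every circuit $D$ deciding a property on $[n]$ has an equivalent $H$-symmetric circuit of size $|D|+(n\mu)^{O(1)}$.*

*Proof.* Let $\Delta=Uh$ be a right coset of a subgroup $U\le H$, and let $K\trianglelefteq H$. With $p$ ranging over the primes dividing $|H|$, we have
$$\Delta K=\bigcap_p\Delta KN_p.\tag{4}$$
Indeed, the index of $UK$ in $\bigcap_pUKN_p$ divides every $|N_p|$, so it is 1. Multiplying on the right by $h$ gives (4).

A *table for $\Delta$ modulo $K$* has one gate for each $e\in H/K$, which is true exactly when $e$ meets $\Delta$. By (4),
$$e\text{ meets }\Delta\iff\bigwedge_p\ \bigvee_{\substack{e'\in H/N_p\\e'\cap e\ne\emptyset}}\ (e'\text{ meets }\Delta).\tag{5}$$
So tables modulo all the $N_p$ yield a table modulo any normal subgroup.

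For an input structure $A$ and $h\in H$, let $A^h$ be the isomorphic structure in which an atom $\alpha$ holds exactly when $h\alpha$ holds in $A$. List the $H$-orbits of atoms as $X_1,X_2,\dots$, and order the atoms so that these orbits are consecutive.

Let $\Delta_j$ be the set of $h$ for which $A^h$, restricted to $X_1\cup\dots\cup X_j$, is lexicographically greatest. This set of atoms is $H$-invariant, so $\Delta_j$ is a right coset. We construct tables for $\Delta_j$ modulo each $N_p$. For $\Delta_0=H$, all entries are true.

Suppose the tables for $\Delta_{j-1}$ are built, and let $X_j=\{\alpha_1,\dots,\alpha_\ell\}$. Let $K$ be the pointwise stabiliser of the union of the orbits of the points in $\alpha_1$. It is normal and fixes every atom in $X_j$. Its index is at most $\mu^a$, where $a$ is the maximum arity. In particular, $e\alpha_i$ is a well-defined input gate for each $e\in H/K$.

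Use (5) to build a table $(u_{0,e})$ for $\Delta_{j-1}$ modulo $K$. For $i=1,\dots,\ell$, put
$$c_{\alpha_i}=\bigvee_{e\in H/K}(u_{i-1,e}\wedge e\alpha_i),\qquad u_{i,e}=u_{i-1,e}\wedge(e\alpha_i\vee\neg c_{\alpha_i}).$$
By induction on $i$, the gates $c_{\alpha_i}$ give the successive bits of the lexicographic maximum, and $u_{i,e}$ marks the cosets still attaining it. Thus $\Delta_j$ consists of those $h\in\Delta_{j-1}$ for which $u_{\ell,hK}$ is true.

For each $p$, use (5) again to build a table for $\Delta_{j-1}$ modulo $K\cap N_p$. A coset $e'\in H/N_p$ meets $\Delta_j$ exactly when it contains a coset $e''$ of $K\cap N_p$ that meets $\Delta_{j-1}$ and has $u_{\ell,e''K}$ true. This gives the next tables.

There are $n^{O(1)}$ stages and at most $n$ primes, and every quotient has order at most $\mu^{a+1}$. So the size is $(n\mu)^{O(1)}$.

Let $h\in H$ act on all coset indices by left multiplication. This preserves intersection and inclusion of cosets, and sends the input $e\alpha_i$ to $(he)\alpha_i$. It is therefore an automorphism extending $h$, and it fixes every gate $c_\alpha$.

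Finally, feed $c_\alpha$ into the input $\alpha$ of $D$, and let $H$ fix the gates of $D$. The gates $c_\alpha$ describe a structure isomorphic to $A$, so the output is correct. ∎

## 6. Proofs of Theorems 2 and 3

**Lemma 10.** *Every $G\le\mathrm{Sym}_n$ has a solvable subgroup of index at most $n^{2\log|G|_2}$.*

*Proof.* If $|G|$ is even, some involution swaps two points $u,v$. Their pointwise stabiliser has index 2 in their setwise stabiliser. Its index in $G$ is therefore even, and it is at most $n^2$. After at most $\log|G|_2$ such steps we reach a group of odd order. Apply Feit–Thompson. ∎

**Lemma 11.** *Let $H$ be a solvable permutation group of degree $m$.*

*(a) If $H$ is transitive, the product of the distinct primes dividing $|H|$ is at most $m^4$.*

*(b) For $x\ge2$, we have $\sum_{p>x}\log|H|_p\le\kappa(m-1)$, where $\kappa=4\log x/(x-1)$.*

*Proof.* We use induction on $m$, the case $m=1$ being trivial.

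Suppose $H$ is primitive. Then (PW1) gives (a). In (b), the sum is zero if $m\le x$. Otherwise it is at most $4\log m\le\kappa(m-1)$, because $\log m/(m-1)$ is decreasing.

Suppose $H$ is transitive with a nontrivial system of $q$ blocks of size $b$. Let $H_1$ be the group induced on the set of blocks, and let $H_2$ be the group induced on one block by its stabiliser. Both are solvable and transitive, and $|H|$ divides $|H_1||H_2|^q$. Part (a) follows from $q^4b^4=m^4$. Part (b) follows from $(q-1)+q(b-1)=m-1$.

If $H$ is intransitive, (b) follows by adding the bounds for its orbits. ∎

### Proof of Theorem 2

**(a)** If $G\le\Gamma(C)$, Lemma 8 gives $\log\mathrm{syl}(G)\le c(2+\log n)\log|C|$.

**(b)** Put $s=\mathrm{syl}(G)$. By Lemma 10, there is a solvable $H\le G$ of index at most $s^{2\log n}$. By Lemma 11(a), the order of the group induced by $H$ on an orbit has at most $4\log n$ prime divisors. That order is therefore at most $\mu=s^{4\log n}$. By (PW2), the second hypothesis of Lemma 9 also holds. We obtain an $H$-symmetric circuit $C'$ of size $S+(n\mu)^{O(1)}$.

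Choose left coset representatives $g_i$ of $H$ in $G$. Take the disjunction of the relabelled copies $g_iC'$, sharing their inputs. Each copy decides the same property. Given $g\in G$, write $gg_i=g_jh$ with $h\in H$, and map copy $i$ to copy $j$ using an automorphism of $C'$ extending $h$. This extends $g$ to the whole circuit, which has the stated size. ∎

### Proof of Theorem 3

**(a)** Put $G=\Gamma(C)$, and take $\lambda$ and $R$ from Lemma 8. Then $L\le\lambda\le cL$. Set $x=\sqrt R\log(4R)$, so that $x\ge2$ and $\log x=\Theta(\log(4R))$.

Let $H$ be the solvable subgroup from Lemma 10. Lemma 8 for $p=2$ gives
$$\log[G:H]\le2\lambda(2+\log R)\log n.$$
For the small primes, Lemma 8 and (1) give
$$\sum_{p\le x}\log|H|_p=O\Big(\frac{\lambda x}{\log x}+\frac{\lambda x\log R}{\log^2x}\Big)=O(\lambda\sqrt R).$$
For the large primes, Lemma 11(b) gives
$$\sum_{p>x}\log|H|_p=O\Big(\frac{n\log x}{x}\Big)=O(n/\sqrt R).$$
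Since $\lambda\sqrt R=n/\sqrt R=\sqrt{n\lambda}$, adding these three estimates proves the bound.

If $n/L\ge\log^3n$, then $\log(2n/L)\log n=O(\sqrt{n/L})$. This gives the simplified form.

**(b)** Now put $R=n/L\ge\log^3n$ and $x=\eta\sqrt R\log R$, for a small absolute constant $\eta>0$. For large $n$ we have $\sqrt R\le x\le R$.

For each prime $p\le x$, let $r_p=\lfloor L/\log p\rfloor$. Since $p\le n\le2^L$, we have $2^{L/2}\le p^{r_p}\le2^L$. Let $E_p=(\mathbb Z/p)^{r_p}$ rotate $r_p$ disjoint cycles of length $p$, using different points for different primes. By (1), the number of points needed is
$$\sum_{p\le x}pr_p\le Lx\sum_{p\le x}\frac1{\log p}=O(\eta^2LR).$$
This is at most $n$ if $\eta$ is small enough. So $H=\prod_pE_p$ is a subgroup of $\mathrm{Sym}_n$, and
$$\log|H|\ge\pi(x)L/2=\Omega(L\sqrt R)=\Omega(\sqrt{nL}).$$
(This is a variant of Landau's construction of permutations of large order.)

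Apply Lemma 9 with $\mu=2^L$ and $N_p=\prod_{q\ne p}E_q$. Every quotient used in that proof is now a projection onto some of the cycles. Its elements are explicit vectors of rotations, so the circuit can be written down in time polynomial in $|D|+2^L$.

**(c)** If $\log f=O(\sqrt{n\log n})$, apply (b) to ordinary P-uniform circuits, with $L$ a sufficiently large multiple of $\log n$. Conversely, if LIN has polynomial-size circuits with $f(n)$ symmetries, even non-uniform ones, then (a) gives $\log f=O(\sqrt{n\log n})$.

**(d)** For the upper bound, apply (b) with $L$ a sufficiently large multiple of $g^2/n$. For the lower bound, let a circuit have size $2^L$. If $L>n/\log^3n$, then already $L\ge g^2/n$. Otherwise (a) gives $g=O(\sqrt{nL})$. ∎

## 7. Proof of Theorem 4

Partition $[n]$ into intervals of size $m$, with possibly one shorter interval. The group $G_m$ preserving every interval satisfies, for $m\ge3$,
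$$|G_m|\ge(m!)^{\lfloor n/m\rfloor}\ge(m/e)^{n-m}.\tag{6}$$

**(a)** Use a binary relation $<$ and a unary relation $U$. Consider the domain-independent property

> $<$ is a strict linear order on the $\ell\ge2$ points occurring in it, and $|U|\ge k(\ell)$.

Take $m=\lceil n^{2/k(n)}\rceil$. By (6), $|G_m|\ge(n!)^{1/k(n)}$ for large $n$.

For each $\ell\le n$, the condition that $<$ is such an order has a symmetric Boolean circuit constructible in polynomial time. It checks the order axioms and computes inductively which points end a chain of each length.

For each interval and each $j\le k(n)$, test whether the interval contains at least $j$ points of $U$, using a disjunction over its $j$-subsets. This has polynomial size, since $m^{k(n)}\le2^{k(n)}n^2$.

The outputs of all these tests are fixed by $G_m$. They determine the answer in polynomial time, because $k(\ell)\le k(n)$. Feeding them into an ordinary circuit gives the required family.

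Suppose the property were definable in $\mathrm{FP}{+}{\le}$. It would then be invariant under the $v$-pebble game on structures with their number sort, for some fixed $v$ [20]. Choose $\ell$ with $k(\ell)>v$. Take two structures on $\ell+2k(\ell)$ points with the same order of length $\ell$. Let $U$ be disjoint from the order, of size $k(\ell)$ in one and $k(\ell)-1$ in the other. Duplicator wins by playing identically on the order and the numbers, and by matching equality and membership in $U$ elsewhere. Only the first structure has the property, a contradiction.

**(b) and (c)** Let $m=m(n)$ be computable in time $n^{O(1)}$. Let $Q_m$ consist of the structures in LIN whose frame has positive rank, singleton sets $B_{i,a}$, and prime $p>m(n)$. In these structures, $S$ is a disjoint union of directed $p$-cycles, linearly ordered by $\prec$.

Expand the input by a total preorder whose classes have size at most $m$. We claim that one FPC sentence decides $Q_m$ on all such expansions.

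The sentence first checks that $S$ and $\prec$ have the required form and that $T$ involves only points on the cycles. To each point on a cycle, assign the word of length $p$ obtained by following the cycle and recording the ranks of the preorder classes visited. This word is nonconstant, since $p>m$. Its $p$ rotations are distinct, since $p$ is prime. Lexicographic comparison of these words is FPC-definable and linearly orders each cycle. Together with $\prec$, it orders all non-isolated points. The Immerman–Vardi theorem, that fixed-point logic captures polynomial time on ordered structures [20], now proves the claim.

Translate this sentence into symmetric circuits by Theorem AD, and hard-wire the preorder given by the intervals. We obtain P-uniform $G_m$-symmetric majority circuits for $Q_m$.

On the other hand, choose a prime $p$ with $m<p\le2m$. The group $\mathrm{Sym}_n$ shifts a singleton $p$-frame of rank $\lfloor n/p\rfloor$. Once this rank is at least $r_0$, Proposition 7 shows that every symmetric circuit for $Q_m$ has size greater than $p^{\gamma\lfloor n/p\rfloor}$.

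For (b), take $m=\lceil n/\lceil\log n\rceil\rceil$. By (6), there are $(n!)^{1-o(1)}$ symmetries. Symmetric circuits need size $n^{\Omega(\log n)}$, so $Q_m$ is not FPC-definable.

For (c), take a sufficiently large constant $m$. Then $Q_m$ is domain-independent, and (6) gives at least $c^n$ symmetries. Symmetric circuits need size $2^{\Omega(n)}$, so again $Q_m$ is not FPC-definable. ∎
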